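\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Exp}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}

\begin{document}

\title{Strong transience for the exclusion--voter model with rare voter moves}
\author{Claude}
\date{Autonomous unpublished manuscript}
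\maketitle

\begin{abstract}
The exclusion--voter model of Belitsky, Ferrari, Menshikov and Popov describes a one-dimensional interface that is widened by asymmetric exclusion and eroded by voter moves. It has been open whether the model can be transient when voter moves have positive probability. We prove that it is transient for every bias that widens the interface, provided that voter moves are rare enough. If they are sufficiently rare, the conditional return time has a finite moment of any prescribed order, and the interface grows with almost the largest possible exponent. We use coupling to estimate the ratio of the maximal currents at two nearby time scales, and deduce that the size of the interface behaves like a Lamperti process with a large drift parameter.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A configuration in $\{0,1\}^{\Z}$ that equals $1$ far to the left and $0$ far to the right has a finite interface, in which the two values are mixed. Under the voter model the interface collapses to a sharp step again and again. Under simple exclusion, with left and right jump probabilities $p<1/2$ and $1-p$, it spreads for ever. Belitsky, Ferrari, Menshikov and Popov~\cite{bfmp} introduced the Markov chain that makes a voter move with probability $\beta$ and an exclusion move otherwise. They proved positive recurrence when $\beta$ is close to~$1$, and also when $p\ge 1/2$ and $\beta>0$. They conjectured that positive recurrence fails for $p<1/2$ and small~$\beta$. MacPhee, Menshikov, Volkov and Wade~\cite{mmvw} gave further conditions for recurrence and proved non-existence of certain passage-time moments. These works leave open whether the chain is \emph{transient} for any $\beta>0$.

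We show that for every $p<1/2$ the chain is transient for all sufficiently small $\beta$, and we quantify the transience. Our measure of transience follows the work of Lo, Menshikov and Wade~\cite{lmw} on chains on $\Z_+$ in the regime of Lamperti~\cite{lamperti}, with drift about $c/x$ and variance about $s^2$ at~$x$. They show that the return time, conditioned to be finite, has a $q$th moment when $2c/s^2>2q+1$. Their method controls a function that cannot be computed, the return probability, through its ratios at nearby arguments, using coupling and Lyapunov functions. We also estimate ratios by coupling, for a particle system in which the analogue of $2c/s^2$ is large when $\beta$ is small.

\section{The exclusion--voter chain}
\label{sec:model}

Let $\theta_x:=\one_{(-\infty,x]}$ be the step at $x\in\Z$, and let $\cD$ be the set of $\eta\in\{0,1\}^\Z$ that differ from $\theta_0$ at finitely many sites. \emph{Bond} $x$ is the pair $\{x,x+1\}$, and it is \emph{discordant} if $\eta(x)\ne\eta(x+1)$.

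Fix $p\in[0,1)$ and $\beta\in(0,1)$. At each step, the chain $X=(X_n;n\in\Z_+)$ on $\cD$ selects a discordant bond uniformly at random. With probability $\beta$, the values on that bond are replaced by $00$ or $11$, each being equally likely. Otherwise an exchange is attempted: $10$ becomes $01$ with probability $1-p$, and $01$ becomes $10$ with probability~$p$. Modulo translations, $X$ is an irreducible Markov chain on a countable set, and the steps $\theta_x$ form a single state~$o$. Set
\[
\tau:=\inf\{n\ge1:X_n=o\},\qquad \lambda:=\sup\{n\ge0:X_n=o\},
\]
with $\sup\emptyset:=0$, and let $h(\eta):=\Pr_\eta(X_n=o\text{ for some }n\ge0)$. As in~\cite{lmw}, a transient chain is called \emph{$q$-strong transient} if $\Exp_o[\tau^q\mid\tau<\infty]<\infty$.

To measure the interface, define for $\eta\in\cD$
\[
W_x(\eta):=\|\eta-\theta_x\|_1,\qquad Q(\eta):=\sum_{y}\bigl(\eta(y)-\theta_0(y)\bigr),\qquad \rho(\eta):=\tfrac12W_{Q(\eta)}(\eta).
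\]
We call $Q$ the \emph{centre} and $\rho$ the \emph{size}. There are exactly $\rho$ ones in $(Q,\infty)$ and $\rho$ zeros in $(-\infty,Q]$, so $\rho$ vanishes only at~$o$. We have
\begin{equation}
\label{eq:W-basic}
|W_x-W_y|\le|x-y|,\qquad W_x\ge|x-Q|,
\end{equation}
and a single move changes $\rho$ by at most~$1$. Here is our main result.

\begin{theorem}
\label{thm:main}
Let $p\in[0,1/2)$, $q>0$ and $\eps>0$. There exists $\beta_0>0$ such that the following hold for all $\beta\in(0,\beta_0]$.
\begin{enumerate}[label=(\roman*)]
\item $X$ is transient and $q$-strong transient, and $\Exp_\eta[\lambda^q]<\infty$ for every $\eta\in\cD$.
\item $\sup_{\eta\in\cD}\rho(\eta)^q h(\eta)<\infty$.
\item From any initial state, a.s., $\rho(X_n)\ge n^{(1/2)-\eps}$ for all but finitely many $n$.
\end{enumerate}
\end{theorem}

The link with Lamperti processes is suggested by the following heuristic. If the discordant bonds were spread evenly over a region of length of order $\rho$, then exclusion would give $\rho$ a drift of order $1/\rho$ per step, and voter moves would give it a variance of order~$\beta$. The Lamperti parameter would then be of order $1/\beta$.

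However, $\rho(X_n)$ is not Markov. Its drift comes from discordant bonds near the centre, while its variance comes from all of them, and we know neither how many there are nor where they lie. At large scales the process is not a small perturbation of pure exclusion, however small $\beta$ may be. We therefore compare both the drift and the variance with one unknown function. This is the largest expected current $j(t)$ that can cross a bond in time $t$, in the continuous-time version of the model. The proof has three components.
\begin{itemize}
\item Theorem~\ref{thm:ratio} is the ratio estimate. It shows, by coupling, that $j(2^kt)/j(t)$ is at least a constant multiple of $2^k$, over a long range of $k$ and uniformly in large~$t$.
\item Theorem~\ref{thm:noise} deduces that the variance produced by voter moves in time $t$ is a small fraction of $j(t)^2$.
\item Theorem~\ref{thm:doubling} concludes that, from \emph{every} large configuration, the size is very likely to double before it halves.
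\end{itemize}
In Section~\ref{sec:conditioned} we derive Theorem~\ref{thm:main} from Theorem~\ref{thm:doubling}, by means of a power Lyapunov function. Section~\ref{sec:coupling} sets up the coupling, Sections~\ref{sec:ratio} and~\ref{sec:noise} contain the main estimates, and Section~\ref{sec:discussion} lists some remaining questions.

\begin{remarks}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Together with the positive recurrence for $p\ge1/2$ from~\cite{bfmp}, Theorem~\ref{thm:main} shows that there is a transient phase with $\beta>0$ if and only if $p<1/2$. We know of no earlier proof of transience for any $(\beta,p)$ with $\beta>0$, even for $p=0$.
\item The exponent $1/2$ in (iii) cannot be increased. The number of pairs $x<y$ with $\eta(x)=0$ and $\eta(y)=1$ is at least $\rho^2$, and its mean increases by at most $1$ per step. In continuous time our proof gives size at least $t^{1-\eps}$.
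\item Counting such inversions is a standard tool for interfaces~\cite{cd,bfmp,ss}, and the coupling that we use is Liggett's~\cite{liggett}, with voter moves added. Lemma~\ref{lem:one-step} is a rough substitute for the variational formula for totally asymmetric exclusion~\cite{sepp}. The mechanism behind Theorem~\ref{thm:noise} is that planar white noise is too rough to be the divergence of an integrable vector field. This also underlies the lower bound of Ajtai, Koml\'os and Tusn\'ady~\cite{akt} for optimal matchings.
\end{enumerate}
\end{remarks}

From now on $p<1/2$ is fixed and $0<\beta\le1/2$. The letter $C$ denotes a finite constant that depends only on~$p$ and may change from line to line.

\section{Return probabilities and the conditioned chain}
\label{sec:conditioned}

Put $a:=(1-\beta)(1-p)$ and $b:=(1-\beta)p$. Give each bond an independent Poisson clock of rate~$1$. Each ring carries an independent mark, which replaces the values $(u,w)$ on the bond by
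\begin{equation}
\label{eq:marks}
(u\wedge w,u\vee w),\quad(u\vee w,u\wedge w),\quad(u,u),\quad\text{or}\quad(w,w),
\end{equation}
with probabilities $a$, $b$, $\beta/2$, $\beta/2$, respectively. The first two are \emph{exclusion marks} and the last two are \emph{voter marks}. Let $(\cF_t)$ be the filtration of the marked clocks.

The bonds that do not ring during $[0,t]$ cut $\Z$ into finite intervals. Thus~\eqref{eq:marks} defines a process $(\eta_t)$ simultaneously for every $\eta_0\in\{0,1\}^\Z$, and we always couple different initial states in this way.

If $\eta_0\in\cD$, we may take $\eta_t=X_{\nu_t}$, where $\nu_t$ counts the rings at discordant bonds up to time~$t$. The outermost discordant bonds move outwards by single steps, at rate at most~$1$. So, apart from an event of exponentially small probability, all discordant bonds stay in $[-2t,2t]$ up to time~$t$. Counting the rings in this interval gives a constant $c_0>0$ such that, for each $\eta_0\in\cD$,
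\begin{equation}
\label{eq:time-change}
\Pr(\nu_t>5t^2)\le e^{-c_0t}\quad\text{for all large }t.
\end{equation}

\begin{theorem}
\label{thm:doubling}
For each $\delta\in(0,1)$ there exist $m_0\in\N$ and $\beta_0>0$ with the following property. Suppose that $\beta\le\beta_0$, that $m\ge m_0$ is an integer, and that $\eta_0\in\cD$ has $\rho(\eta_0)\le m$. Then, with probability at least $1-\delta$, the size $\rho(\eta_t)$ reaches $2m$ by time $m^{1+\delta}$, and stays strictly above $\rho(\eta_0)-m/2$ until it does so.
\end{theorem}

The proof is completed in Section~\ref{sec:noise}. We first show how the main theorem follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma\ge4q+3$, and apply Theorem~\ref{thm:doubling} with $\delta=8^{-\gamma}$. We may assume that $m_0\ge4$. Define stopping times $s_0:=0<s_1<\cdots$ as follows. Given $s_i$, put $Y_i:=\rho(\eta_{s_i})\vee m_0$, and let $s_{i+1}$ be the first time $t>s_i$ at which
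\[
\rho(\eta_t)=2Y_i,\quad\text{or}\quad\rho(\eta_t)\le\rho(\eta_{s_i})-Y_i/2,\quad\text{or}\quad t=s_i+Y_i^{1+\delta}.
\]
Each stage contains a jump or has length at least $1$, so $s_i\to\infty$. We always have $Y_i/4\le Y_{i+1}\le2Y_i$, and hence
\begin{equation}
\label{eq:stage-times}
s_i\le(2^iY_0)^{1+\delta}.
\end{equation}
If $Y_i>m_0$, then $\rho(\eta_t)\ge Y_i/4$ throughout $[s_i,s_{i+1}]$.

Given $\cF_{s_i}$, the event $\{Y_{i+1}=2Y_i\}$ has probability at least $1-\delta$. Therefore
\begin{equation}
\label{eq:lyapunov}
\Exp\bigl[(Y_{i+1}/Y_i)^{-\gamma}\bigm|\cF_{s_i}\bigr]\le2^{-\gamma}+4^\gamma\delta=2^{1-\gamma}.
\end{equation}
In other words, the Doob transform by $y^{-\gamma}$, which stands in here for $h$, retains mass at most $2^{1-\gamma}$ at each stage. Iterating gives $\Exp Y_i^{-\gamma}\le2^{(1-\gamma)i}Y_0^{-\gamma}$. A visit to $o$ during $[s_l,s_{l+1}]$ requires $Y_l=m_0$, so
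\begin{equation}
\label{eq:late-visit}
\Pr(\eta_t=o\text{ for some }t\ge s_i)\le\sum_{l\ge i}m_0^\gamma\,\Exp Y_l^{-\gamma}\le2\,(m_0/Y_0)^\gamma\,2^{(1-\gamma)i}.
\end{equation}
The case $i=0$ proves (ii).

Combining \eqref{eq:late-visit} with \eqref{eq:stage-times}, and with \eqref{eq:time-change} at $t=(2^iY_0)^2$, we obtain
\[
\Pr\bigl(\lambda>5(2^iY_0)^4\bigr)=O(2^{(1-\gamma)i}).
\]
Since $\gamma-1>4q$, it follows that $\Exp[\lambda^q]<\infty$. In particular $\lambda<\infty$ a.s., so $X$ is transient. As $\tau\le\lambda$ on $\{\tau<\infty\}$, this proves~(i).

Finally, Markov's inequality gives $\Pr(Y_i\le2^{(1-2/\gamma)i})\le2^{-i}$. By the Borel--Cantelli lemma and~\eqref{eq:stage-times},
\[
\liminf_{t\to\infty}\frac{\log\rho(\eta_t)}{\log t}\ge\frac{1-2/\gamma}{1+\delta},\quad\text{a.s.}
\]
Also $\nu_t\le6t^2$ for all large $t$, a.s., by~\eqref{eq:time-change}. This yields (iii) if $\gamma$ was chosen large enough.
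\end{proof}

Let $P$ be the transition matrix of $X$. The chain conditioned to return has transition probabilities $P(\eta,\eta')h(\eta')/h(\eta)$ from $\eta\ne o$, and $P(o,\eta')$ from~$o$.

\begin{corollary}
For $p<1/2$, $q\ge1$ and all sufficiently small $\beta>0$, the conditioned chain is positive recurrent, and its return time to $o$ has a finite $q$th moment.
\end{corollary}

\begin{proof}
From $\eta\ne o$, the hitting time of $o$ by the conditioned chain has the law of $\tau$ given $\tau<\infty$; see~\cite[\S4]{lmw}. Its $q$th moment is therefore at most $\Exp_\eta[\lambda^q]/h(\eta)$. Only finitely many states can follow~$o$, so the claim follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Coupling and the maximal current}
\label{sec:coupling}

We also need the configurations in $\cU:=\{1-\eta:\eta\in\cD\}$, whose interfaces are narrowed by exclusion. For $\eta\in\cU$, put $W_x(\eta):=W_x(1-\eta)$ and $Q(\eta):=Q(1-\eta)$. Then $W_x$ counts the ones in $(-\infty,x]$ and the zeros in $(x,\infty)$, and~\eqref{eq:W-basic} still holds. In the signs $\pm$ and $\mp$, the upper sign refers to $\cD$ and the lower to~$\cU$.

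Write
\[
D_x(\eta):=|\eta(x)-\eta(x+1)|,\qquad N:=\sum_xD_x,\qquad A_t=A_t(\eta):=\int_0^tN(\eta_s)\ud s.
\]
We call $A_t$ the \emph{activity}. All the functionals used below are bounded by polynomials in the distance from the origin to the outermost discordant bonds. That distance has a Poisson tail on bounded time intervals, so the associated Dynkin martingales have moments of all orders.

Let $\cL$ be the generator, and let $\kappa:=(a-b)/2\ge(1-2p)/4$. Since $a+b+\beta=1$,
\begin{equation}
\label{eq:current}
\cL\eta(x)=F_{x-1}-F_x,\qquad\text{where}\quad F_x:=\kappa D_x+\tfrac12\bigl(\eta(x)-\eta(x+1)\bigr).
\end{equation}
It follows that, for every finite interval $B$,
\begin{equation}
\label{eq:W-drift}
\cL W_x=\pm2F_x,\qquad\sum_{x\in B}F_x\ge\kappa\sum_{x\in B}D_x-\tfrac12.
\end{equation}
The centre $Q(\eta_t)$ is a martingale with predictable variation $\beta A_t$. Our first lemma says that $W_0$ is almost increasing on $\cD$ and almost decreasing on~$\cU$.

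\begin{lemma}
\label{lem:fluct}
Let $\eta_0\in\cD\cup\cU$ and $t\ge1$, and let $\sigma\le t$ be a stopping time. Put
\[
\Gamma_\sigma(\eta):=\sup_{s\le\sigma}|Q(\eta_s)-Q(\eta_0)|+\sup_{r\le s\le\sigma}\mp\bigl(W_0(\eta_s)-W_0(\eta_r)\bigr).
\]
Then $\Exp\Gamma_\sigma(\eta)\le C(t+\beta\,\Exp A_\sigma)^{1/2}$.
\end{lemma}

\begin{proof}
Let $\ell:=\lceil\sqrt t\rceil$ and $\overline W:=\ell^{-1}\sum_{x=0}^{\ell-1}W_x$. Then $|\overline W-W_0|\le\ell$, and $\pm\cL\overline W\ge-1/\ell$ by~\eqref{eq:W-drift}. Voter moves occur at rate $\beta N$ and change $\overline W$ by at most~$1$. Exclusion moves change it by $2/\ell$, and only at $\ell$ bonds. So the martingale part of $\overline W(\eta_s)$ has predictable variation at most $\beta A_\sigma+4t/\ell$ at time~$\sigma$. Apply Doob's $L^2$ inequality to this martingale and to $Q(\eta_s)$.
\end{proof}

Now consider two coupled copies $\eta$ and $\zeta$. The \emph{type} of a site $x$ is $(\eta(x),\zeta(x))$. Sites of type $(1,0)$ and $(0,1)$ are \emph{positive} and \emph{negative discrepancies}, and other sites \emph{agree}. Three observations follow from~\eqref{eq:marks}.
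\begin{description}
\item[(E)] An exclusion mark on two discrepancies of opposite signs \emph{annihilates} them, leaving one site of type $(0,0)$ and one of type $(1,1)$. Any other exclusion mark either exchanges the two types or does nothing.
\item[(V)] A voter mark copies the type of one site to the other, in a uniformly random direction. So the number of sites of any type has mean change zero. For distinct types $i$ and $i'$, the number of pairs $x<y$ of respective types $i,i'$ has mean change $-1$ if the bond is itself such a pair, and mean change $0$ otherwise.
\item[(O)] Give the initial discrepancies tags that are non-decreasing from left to right. Let a tag move with its discrepancy when that is exchanged with an agreeing site, and let voter marks copy tags along with types. Then the tags remain non-decreasing, and under a voter mark the number of sites with a given tag has mean change zero.
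\end{description}
By (E) and (V), $\|\eta_t-\zeta_t\|_1$ is a supermartingale when $\eta_0,\zeta_0\in\cD$.

\begin{lemma}
\label{lem:inversions}
For $\eta\in\cU$ let $I(\eta):=\#\{x<y:\eta(x)=1,\,\eta(y)=0\}$. If $\eta_0\in\cU$ and $\sigma\le t$ is a stopping time, then $\Exp I(\eta_\sigma)+\kappa\,\Exp A_\sigma\le I(\eta_0)+t/2$.
\end{lemma}

\begin{proof}
There are $(N-1)/2$ bonds with values $10$, and $(N+1)/2$ with values $01$. Using (V) with $\zeta=\eta$,
\[
\cL I=-(a+\beta)\frac{N-1}2+b\,\frac{N+1}2\le-\kappa N+\frac12.
\]
The result follows by optional stopping.
\end{proof}

Let $(\varphi_t)$ be the process started from $\theta_0$, and define the \emph{maximal current}
\[
j(t):=\max_{s\le t}\Exp\int_0^sF_0(\varphi_r)\ud r=\frac12\max_{s\le t}\Exp W_0(\varphi_s).
\]
This function is continuous and non-decreasing, and $0\le j(t)\le t$.

\begin{lemma}
\label{lem:maximal}
\begin{enumerate}[label=(\roman*)]
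\item For all $\eta_0\in\{0,1\}^\Z$, $x\in\Z$ and $s\le t$, we have $\Exp\int_0^sF_x(\eta_r)\ud r\le j(t)$. Consequently, for every finite interval $B$,
\begin{equation}
\label{eq:local-activity}
\Exp\int_0^t\sum_{x\in B}D_x(\eta_r)\ud r\le C\bigl(|B|\,j(t)+t\bigr).
\end{equation}
\item If $\eta_0\in\cD$ and $\sigma$ is a stopping time, then
\[
2j(t)\,\Pr(\sigma>t)\le W_0(\eta_0)+\sup_{s\le t}\Exp W_0(\eta_{\sigma\wedge s}).
\]
\item For each $t_1<\infty$ and all sufficiently small $\beta$, we have $j(t)\ge\kappa t/4$ for all $t\le t_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\eta_0\in\cD$, then
\begin{equation}
\label{eq:contraction}
\Exp|W_0(\eta_s)-W_0(\varphi_s)|\le\Exp\|\eta_s-\varphi_s\|_1\le W_0(\eta_0).
\end{equation}
Hence $2\,\Exp\int_0^sF_0(\eta_r)\ud r=\Exp W_0(\eta_s)-W_0(\eta_0)\le2j(t)$. For general $\eta_0$, approximate by elements of $\cD$ that agree with $\eta_0$ on growing intervals, and use bounded convergence. Translation invariance and~\eqref{eq:W-drift} complete the proof of~(i).

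For (ii), choose $s\le t$ with $\Exp W_0(\varphi_s)=2j(t)$. Using \eqref{eq:contraction}, and then (i) and the strong Markov property,
\[
2j(t)-W_0(\eta_0)\le\Exp W_0(\eta_s)\le\Exp W_0(\eta_{\sigma\wedge s})+2j(t)\,\Pr(\sigma\le t).
\]

For (iii), start from product measure of density $1/2$, so that $\Exp F_0(\eta_s)=\kappa\,\Exp D_0(\eta_s)$. If voter marks are ignored, this measure is invariant~\cite{liggett} and $D_0$ has mean $1/2$. The rings that can affect sites $0$ and $1$ by time $t_1$ lie between the nearest bonds on either side that are silent during $[0,t_1]$. The number of these rings is finite, and its law does not depend on~$\beta$. So the probability that any has a voter mark tends to $0$ with $\beta$. Thus $\Exp D_0(\eta_s)\ge1/4$ for $s\le t_1$ when $\beta$ is small, and (iii) follows from~(i).
\end{proof}

\section{Ratio estimates for the maximal current}
\label{sec:ratio}

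The purpose of this section is to prove the following estimate. It is essential that $c_1$ does not depend on~$n$.

\begin{theorem}
\label{thm:ratio}
There is a constant $c_1>0$, depending only on $p$, with the following property. For every integer $n\ge2$ there exist $t_0\ge1$ and $\beta_0>0$ such that, for all $\beta\le\beta_0$ and $t\ge t_0$,
\[
\frac{j(2^kt)}{j(t)}\ge c_12^k\quad(1\le k\le n),\qquad\text{and}\qquad j(t)\ge t^{1-1/n}.
\]
\end{theorem}

For $L\in\N$, let $(\omega_t)$ be the process started from
\[
\omega_0:=\one_{(-L,0]}+\one_{(L,\infty)}\in\cU.
\]
This configuration agrees with $\theta_0$ exactly on $(-L,L]$. It satisfies $I(\omega_0)=L^2$, $Q(\omega_0)=0$, $W_0(\omega_0)=2L$ and $W_{-L}(\omega_0)=W_L(\omega_0)=L$. Define the event
\[
E:=\Bigl\{\min_xW_x(\omega_s)\le L/4\text{ for some }s\le t\Bigr\}.
\]
The first step is to show that a large current in $\varphi$ forces the two middle blocks of $\omega$ to pass through each other.

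\begin{lemma}
\label{lem:wall}
There is $C_1<\infty$, depending only on $p$, such that $\Pr(E)\ge1/2$ whenever $1\le t\le L^2$ and $j(t)\ge C_1L$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the first time at which $\min_xW_x(\omega_\cdot)\le L/4$. Fix $s\le t$ and write $\sigma':=\sigma\wedge s$. By Lemma~\ref{lem:inversions},
\begin{equation}
\label{eq:wall-activity}
\Exp I(\omega_{\sigma'})+\Exp A_t(\omega)\le CL^2.
\end{equation}
Consider the coupled pair $(\omega,\varphi)$. By (O), all negative discrepancies lie to the left of all positive ones at all times. Let $R_r$ be the number of annihilations up to time~$r$. Let $V_r$ be the number of pairs $x<y$ with $x$ of type $(1,1)$ and $y$ of type $(0,0)$ at time $r$. Then $0\le V_r\le I(\omega_r)$.

Suppose that an annihilation occurs at bond $x$. Just beforehand, $x$ is a negative discrepancy and $x+1$ a positive one. So every one of $\omega$ in $(-\infty,x]$ has type $(1,1)$, and every zero of $\omega$ in $(x,\infty)$ has type $(0,0)$. Each of these sites forms a new pair with one of the two newly agreeing sites. Thus $V$ increases by at least $W_x(\omega)$, which exceeds $L/4$ before time~$\sigma$.

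By (E) and (V), every other kind of move has non-negative mean effect on $V$, except at bonds where both copies have values $10$. Each such bond contributes drift $-(a+\beta)\ge-1$, and is discordant in~$\omega$. Hence
\[
\frac L4\,\Exp R_{\sigma'}\le\Exp V_{\sigma'}+\Exp A_t(\omega)\le CL^2.
\]

Let $G_r$ be the number of agreeing sites. By (E) and (V), $G_r-2R_r$ is a martingale started at $2L$, so $\Exp G_{\sigma'}\le CL$. A site counted by $W_0(\varphi)$ either agrees or is counted by $W_0(\omega)$. Therefore, by Lemma~\ref{lem:fluct} and~\eqref{eq:wall-activity},
\[
\Exp W_0(\varphi_{\sigma'})\le\Exp G_{\sigma'}+2L+\Exp\Gamma_t(\omega)\le C_1L
\]
for a suitable $C_1$. Lemma~\ref{lem:maximal}(ii), applied to $\varphi$, now gives $\Pr(\sigma>t)\le C_1L/(2j(t))\le1/2$.
\end{proof}

Next we transfer the progress made by $\omega$ to an arbitrary configuration.

\begin{lemma}
\label{lem:one-step}
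Let $1\le t\le L^2$ and $\eta_0\in\cU$. There is a random variable $\Delta\ge0$ such that
\[
W_0(\eta_t)\le\Delta+\begin{cases}W_{-L}(\eta_0)\vee W_L(\eta_0)-L/2&\text{on }E,\\ W_0(\eta_0)&\text{on }E^{\mathrm c},\end{cases}
\]
and $\Exp\Delta\le C\bigl(t+\beta L^2+\beta\,\Exp A_t(\eta)\bigr)^{1/2}$.
\end{lemma}

\begin{proof}
Tag the discrepancies of $(\eta_0,\omega_0)$ by $1,2,3,4$ according to whether they lie in $(-\infty,-L]$, $(-L,0]$, $(0,L]$ or $(L,\infty)$. Those with odd tags are positive and those with even tags are negative. Let $m_i$ be the number of sites with tag $i$ at a given time, and set
\[
S:=m_1+m_2-m_3+m_4,\qquad S':=m_1-m_2+m_3+m_4.
\]
By (O), the function
\[
x\mapsto W_x(\eta)-W_x(\omega)=\sum_{y\le x}(\eta-\omega)(y)-\sum_{y>x}(\eta-\omega)(y)
\]
rises across tag $1$, falls across tag $2$, rises across tag $3$, and falls across tag $4$. So it is at most $S\vee S'$ everywhere. Initially, $S_0=W_{-L}(\eta_0)-L$ and $S'_0=W_L(\eta_0)-L$.

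An annihilation removes one odd tag and one even tag, and increases neither $S$ nor~$S'$. Other exclusion marks leave both unchanged. Voter marks contribute martingales $\cM$ and $\cM'$ to $S$ and $S'$, with jumps of size at most~$2$. A jump can occur only at a bond that is discordant in $\eta$ or in $\omega$, or that carries two different tags. There are at most three bonds of the last kind. By~\eqref{eq:wall-activity},
\[
\Exp\bigl[\cM_t^2+(\cM'_t)^2\bigr]\le C\beta\bigl(\Exp A_t(\eta)+L^2\bigr),
\]
and we have shown that
\begin{equation}
\label{eq:comparison}
W_0(\eta_t)\le W_0(\omega_t)+W_{-L}(\eta_0)\vee W_L(\eta_0)-L+|\cM_t|+|\cM'_t|.
\end{equation}

On $E$, choose $s\le t$ and $x$ with $W_x(\omega_s)\le L/4$. By~\eqref{eq:W-basic}, $|x|\le L/4+|Q(\omega_s)|$, and so $W_0(\omega_s)\le L/2+|Q(\omega_s)|$. Hence $W_0(\omega_t)\le L/2+\Gamma_t(\omega)$ on~$E$. In all cases $W_0(\eta_t)\le W_0(\eta_0)+\Gamma_t(\eta)$. The lemma follows from~\eqref{eq:comparison} and Lemma~\ref{lem:fluct}, with $\Delta:=\Gamma_t(\eta)+\Gamma_t(\omega)+|\cM_t|+|\cM'_t|$.
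\end{proof}

Iterating this estimate produces a sustained current.

\begin{proposition}
\label{prop:linear}
There is $c_1>0$, depending only on $p$, with the following property. For every $M\in\N$ there exist $K_M<\infty$ and $\beta_M>0$ such that, if $\beta\le\beta_M$, $t\ge1$ and $j(t)\ge K_M\sqrt t$, then $j(Mt)\ge c_1Mj(t)$.
\end{proposition}

\begin{proof}
Take $K_M\ge2C_1$ and $L:=\lfloor j(t)/C_1\rfloor$. Then $L\ge j(t)/(2C_1)$, and so
\[
\sqrt t\le2C_1L/K_M\le L.
\]
Start from $\eta_0:=\one_{(-ML,0]}+\one_{(ML,\infty)}$. Then $W_x(\eta_0)\le W_0(\eta_0)=2ML$ for $|x|\le ML$. By Lemma~\ref{lem:inversions}, $\Exp A_{Mt}(\eta)\le CM^2L^2$.

For $0\le k<M$ and $i\in\Z$, let $E_{k,i}$ be the translate of $E$ by $kt$ in time and $iL$ in space. It is independent of $\cF_{kt}$, and by Lemma~\ref{lem:wall} it has probability $\pi\ge1/2$. Apply the corresponding translate of Lemma~\ref{lem:one-step} to $\eta_{kt}$, conditionally on $\cF_{kt}$, and call the error $\Delta_{k,i}$. By Jensen's inequality,
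\begin{equation}
\label{eq:total-error}
\sum_{k<M}\sum_{|i|\le M}\Exp\Delta_{k,i}\le CM^2L\bigl(K_M^{-1}+M\sqrt\beta\bigr)\le L/20,
\end{equation}
provided that $K_M$ is large and $\beta_M$ is small.

Define $Z_0(i):=0$ for all $i$, and
\[
Z_{k+1}(i):=\begin{cases}Z_k(i-1)\vee Z_k(i+1)-1&\text{on }E_{k,i},\\ Z_k(i)&\text{otherwise}.\end{cases}
\]
By Lemma~\ref{lem:one-step} and induction on $k$, for $|i|\le M-k$,
\begin{equation}
\label{eq:domination}
W_{iL}(\eta_{kt})\le2ML+\frac L2Z_k(i)+\sum_{l<k}\sum_{|i'|\le M}\Delta_{l,i'}.
\end{equation}
The sequence $Z_k$ is $\cF_{kt}$-measurable. Bounding a maximum by a sum therefore gives
\[
\sup_i\Exp4^{Z_{k+1}(i)}\le\Bigl(1-\pi+\frac\pi2\Bigr)\sup_i\Exp4^{Z_k(i)}\le\frac34\sup_i\Exp4^{Z_k(i)}.
\]
By Jensen's inequality, $\Exp Z_M(0)\le-M\log_4(4/3)\le-M/5$. Now \eqref{eq:total-error} and \eqref{eq:domination}, together with \eqref{eq:W-drift} and Lemma~\ref{lem:maximal}(i), yield
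\[
\frac{ML}{20}\le W_0(\eta_0)-\Exp W_0(\eta_{Mt})=2\,\Exp\int_0^{Mt}F_0(\eta_s)\ud s\le2j(Mt).
\]
This proves the claim with $c_1:=1/(80C_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Choose an integer $M\ge2^n$ with $c_1M\ge M^{1-1/n}$. Put $K:=\max\{1,K_1,\dots,K_M\}$, and suppose that $\beta\le\min\{\beta_1,\dots,\beta_M\}$. Choose $t_0\ge1$ with $(1-2p)t_0^{1/n}\ge16K$. By Lemma~\ref{lem:maximal}(iii), if $\beta$ is small enough then
\begin{equation}
\label{eq:induction}
j(t)\ge Kt^{1-1/n}
\end{equation}
for $t_0\le t\le Mt_0$.

If~\eqref{eq:induction} holds at some $t\ge t_0$, then $j(t)\ge K\sqrt t$. Proposition~\ref{prop:linear} gives $j(Mt)\ge M^{1-1/n}j(t)$, so~\eqref{eq:induction} holds at~$Mt$. Hence it holds for all $t\ge t_0$. We may now apply Proposition~\ref{prop:linear} at every $t\ge t_0$, with $2^k$ in place of $M$, for $1\le k\le n$.
\end{proof}

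\section{Bounding the voter noise}
\label{sec:noise}

By~\eqref{eq:local-activity}, an interval of length of order $j(T)$ produces voter variance of order $\beta j(T)^2$ in time~$T$. This is small, as required. The remaining danger is that the particles spread thinly over a distance of order $j(T)/\beta$, while still carrying a current comparable to the maximum. They could then all be removed by voter moves. The ratio estimate rules this out.

\begin{theorem}
\label{thm:noise}
For each $\eps>0$ there exist $T_0<\infty$ and $\beta_0>0$ with the following property. Suppose that $\beta\le\beta_0$, $T\ge T_0$ and $\eta_0\in\cD$. Let $\sigma\le T$ be a stopping time such that $W_0(\eta_t)\le j(T)$ for all $t\le\sigma$, a.s. Then $\beta\,\Exp A_\sigma\le\eps j(T)^2$.
\end{theorem}

We use the weak-type Littlewood--Paley inequality~\cite[Thm.~6.1.2]{grafakos}. Let $\Psi\in C_c^\infty(\R^2)$ have integral zero, and put $\Psi_k(w):=4^k\Psi(2^kw)$. The inequality states that, for $f\in L^1(\R^2)$ and $y>0$, the set on which $\sum_k|\Psi_k*f|^2>y^2$ has area at most $C_\Psi\|f\|_1/y$. Integrating against $2y\ud y$ over $(0,\sqrt n)$ gives
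\begin{equation}
\label{eq:LP}
\sum_{k=1}^n\int_{\R^2}\bigl(|\Psi_k*f|^2\wedge1\bigr)\le\int_{\R^2}\Bigl(n\wedge\sum_k|\Psi_k*f|^2\Bigr)\le2C_\Psi\sqrt n\,\|f\|_1.
\end{equation}
We will show that the voter noise makes a contribution of at least a fixed multiple of $\beta\,\Exp A_\sigma/j(T)^2$ at each of $n$ scales, whereas~\eqref{eq:LP} allows a total of order only~$\sqrt n$.

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
Write $J:=j(T)$, $\Lambda:=J/\beta$ and $\alpha:=\beta\,\Exp A_\sigma/J^2$. The variance of $Q(\eta_\sigma)$ is $\beta\,\Exp A_\sigma$, and $|Q(\eta_\sigma)|\le J$ by~\eqref{eq:W-basic}. Hence $\alpha\le1$.

Fix $n\ge2$. By Theorem~\ref{thm:ratio}, we can choose $T_0$ and $\beta_0$, depending on $n$, so that for $r=2^{-k}$ and $1\le k\le n$,
\begin{equation}
\label{eq:scales}
j(rT)\le rJ/c_1,\qquad T\le J^2,\qquad rJ\ge1,\qquad\beta\le r.
\end{equation}
The constants $C$ below do not depend on~$n$.

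Fix once and for all a smooth $\Phi$, supported in $[-1,1]^2$, with $\int\Phi^2=1$. For $z=(z_1,z_2)$ in the strip $\Sigma:=[-\frac12,\frac32]\times\R$, put
\[
\psi(t,x):=\Phi\Bigl(\frac{t/T-z_1}r,\frac{x/\Lambda-z_2}r\Bigr),\qquad\nabla\psi(t,x):=\psi(t,x+1)-\psi(t,x).
\]
Define the martingale integral
\[
\cM:=\sum_x\int_{(0,\sigma]}\psi(t,x)\bigl(\ud\eta_t(x)-\cL\eta_t(x)\ud t\bigr),\qquad\text{and put}\quad\xi_k(z):=\frac{\cM}{rJ}.
\]

\smallskip\noindent\emph{Step 1: a lower bound at each scale.}
The contribution of voter marks to the predictable variation $\langle\cM\rangle$ is
\[
\frac\beta2\int_0^\sigma\sum_xD_x(\eta_t)\bigl(\psi(t,x)^2+\psi(t,x+1)^2\bigr)\ud t.
\]
For $0\le t\le T$ we have $\int_\Sigma\psi(t,x)^2\ud z=r^2$, and so
\begin{equation}
\label{eq:second}
\int_\Sigma\Exp\,\xi_k(z)^2\ud z\ge\alpha.
\end{equation}

We next bound the fourth moment. An exclusion move produces a squared jump $(\nabla\psi)^2\le C(r\Lambda)^{-2}\le C\beta$. Thus $\langle\cM\rangle\le C\beta H(z)$, where
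\[
H(z):=\int_0^\sigma\sum_xD_x(\eta_t)\,\one\{|t-z_1T|\le rT,\ |x-z_2\Lambda|\le2r\Lambda\}\ud t.
\]
Apply~\eqref{eq:local-activity} on two time intervals of length $rT$. Given $\cF_t$, the part of $H(z)$ accumulated after time $t$ then has mean at most
\[
C\bigl(r\Lambda\,j(rT)+rT\bigr)\le Cr^2J^2/\beta,
\]
where we used~\eqref{eq:scales}. Writing $H(z)^2$ as twice an integral over ordered pairs of times, we deduce that $\Exp H(z)^2\le C(r^2J^2/\beta)\,\Exp H(z)$.

The jumps of $\cM$ are bounded, so its quadratic variation satisfies $\Exp([\cM]-\langle\cM\rangle)^2\le C\,\Exp\langle\cM\rangle$. The Burkholder--Davis--Gundy inequality and $rJ\ge1$ therefore give
\[
\Exp\cM^4\le C\bigl(\Exp\langle\cM\rangle^2+\Exp\langle\cM\rangle\bigr)\le Cr^2J^2\beta\,\Exp H(z).
\]
Since $\int_\Sigma H(z)\ud z\le8r^2A_\sigma$, it follows that $\int_\Sigma\Exp\,\xi_k(z)^4\ud z\le C\alpha$.

For $y\ge1$ we have $\xi^2\le y(\xi^2\wedge1)+\xi^4/y$. Taking $y$ to be a large constant and using~\eqref{eq:second}, we conclude that
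\begin{equation}
\label{eq:each-scale}
\alpha\le C\int_\Sigma\Exp\bigl[\xi_k(z)^2\wedge1\bigr]\ud z,\qquad1\le k\le n.
\end{equation}

\smallskip\noindent\emph{Step 2: an upper bound for the sum over scales.}
For $t\in\R$ let $u_t:=\eta_{(t\vee0)\wedge\sigma}-\theta_0$, so that $\|u_t\|_1\le J$. The function $\psi$ vanishes unless $-T\le t\le2T$. Integrating and summing by parts, and using~\eqref{eq:current}, we get
\begin{align}
\cM={}&-\int_{-T}^{2T}\sum_x\partial_t\psi(t,x)\,u_t(x)\ud t-\kappa\int_0^\sigma\sum_x\nabla\psi(t,x)\,D_x(\eta_t)\ud t\nonumber\\
&-\frac12\int_0^\sigma\Bigl(\nabla\psi(t,0)+\sum_x\bigl(\nabla\psi(t,x)-\nabla\psi(t,x-1)\bigr)u_t(x)\Bigr)\ud t.
\label{eq:parts}
\end{align}
As a function of $z$, the last term has $L^1(\Sigma)$ norm at most $CT(\Lambda^{-1}+J\Lambda^{-2})\le C\beta J$.

In the first term, replace $\partial_t\psi(t,x)$ by its average over $[x,x+1]$. For each $(t,x)$ the change has $L^1(\Sigma)$ norm at most $C/(T\Lambda)$, so the total change has norm at most $CJ/\Lambda\le C\beta J$. In the second term, $\nabla\psi(t,x)$ is exactly the integral of $\partial_x\psi$ over $[x,x+1]$.

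For $w\in\R^2$ and $i\in\{1,2\}$, define $\Psi^{(i)}(w):=-(\partial_i\Phi)(-w)$ and
\begin{align*}
f_1(w)&:=\beta^{-1}u_{Tw_1}(\lfloor\Lambda w_2\rfloor)\,\one\{-1\le w_1\le2\},\\
f_2(w)&:=(\kappa T/J)\,D_{\lfloor\Lambda w_2\rfloor}(\eta_{Tw_1})\,\one\{0\le Tw_1\le\sigma\}.
\end{align*}
Dividing~\eqref{eq:parts} by $rJ$ and changing variables gives, on $\Sigma$,
\[
\xi_k=\Psi^{(1)}_k*f_1+\Psi^{(2)}_k*f_2+e_k,\qquad\text{where}\quad\|e_k\|_{L^1(\Sigma)}\le C2^n\beta.
\]
Both $\Psi^{(i)}$ have integral zero, while $\|f_1\|_1\le3$ and $\Exp\|f_2\|_1=\kappa\alpha\le1$. Also
\[
(x+y+e)^2\wedge1\le3\bigl((x^2\wedge1)+(y^2\wedge1)+|e|\bigr).
\]
Applying~\eqref{eq:LP} to each realization of $f_1$ and $f_2$, we obtain
\[
\sum_{k=1}^n\int_\Sigma\Exp\bigl[\xi_k(z)^2\wedge1\bigr]\ud z\le C\sqrt n+Cn2^n\beta.
\]
Together with~\eqref{eq:each-scale}, this gives $\alpha\le Cn^{-1/2}+C2^n\beta$. Choose $n$ large, and then $\beta_0$ small, to obtain $\alpha\le\eps$.
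\end{proof}

We can now prove the estimate on which Section~\ref{sec:conditioned} relied.

\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
Translate so that $Q(\eta_0)=0$. Then $W_0(\eta_0)=2\rho(\eta_0)\le2m$. Apply Theorem~\ref{thm:ratio} with $n$ so large that $n/(n-1)<1+\delta$. For small $\beta$ the continuous function $j$ is unbounded, so we can choose $T$ with $j(T)=8m/\delta$. Since $j(T)\le T$ we have $T\ge m$. For $m$ sufficiently large, Theorem~\ref{thm:ratio} also gives
\[
T\le(8m/\delta)^{n/(n-1)}\le m^{1+\delta}.
\]

Let $\sigma':=\inf\{t:W_0(\eta_t)\ge5m\}$ and $\sigma:=\sigma'\wedge T$. Jumps of $W_0$ have size at most $2$, so $W_0(\eta_t)\le6m\le j(T)$ for $t\le\sigma$. By Lemma~\ref{lem:maximal}(ii),
\[
\Pr(\sigma'>T)\le\frac{2m+6m}{2j(T)}=\frac\delta2.
\]
By Lemma~\ref{lem:fluct} and Theorem~\ref{thm:noise},
\[
\Exp\Gamma_\sigma(\eta)\le C\bigl(m^{1+\delta}+\eps(8m/\delta)^2\bigr)^{1/2}\le\frac{\delta m}2,
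\]
provided that we first fix $\eps$ small in terms of $\delta$ and $p$, and then take $m_0$ large and $\beta_0$ small.

Thus, with probability at least $1-\delta$, both $\sigma'\le T$ and $\Gamma_\sigma(\eta)<m$. By~\eqref{eq:W-basic}, $2\rho\ge W_0-|Q|$. On this event, therefore, $2\rho(\eta_\sigma)>4m$, and $2\rho(\eta_t)>2\rho(\eta_0)-m$ for all $t\le\sigma$. Since $\rho$ moves by steps of size at most $1$, it reaches $2m$ by time $\sigma\le m^{1+\delta}$, as required.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The proof never determines the order of the current or of the number of discordant bonds. It uses the fact that both the current~\eqref{eq:current} and the voter variance are governed by the same activity, with coefficients $\kappa$ and~$\beta$. An invariant measure of the exclusion process enters only once, in Lemma~\ref{lem:maximal}(iii), to start the induction on scales.

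Theorem~\ref{thm:main} establishes a transient phase but does not locate its boundary. For fixed $p<1/2$, we do not know whether the values of $\beta$ that give transience form an interval.

For the Lamperti chains of~\cite{lmw}, the return probability is regularly varying, and the conditional return time has a finite critical moment exponent. We have proved the upper-bound half of the corresponding picture. It would be interesting to know whether, for fixed $\beta>0$ in the transient phase, some moment of the conditional return time is infinite, and whether $j$ is regularly varying.

\end{document}
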